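\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmH}{Theorem H (Hales)}
\newtheorem*{thmA}{Theorem 4A}
\newtheorem*{thmB}{Theorem 4B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Dense-packings and phase transitions in the hard-core\\ model on $\Z^3$ for all large diameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

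\begin{abstract}
We solve the packing problem for identical spheres of diameter $D$ centered in $\Z^3$, for all sufficiently large $D$. The maximal density is attained on a sub-lattice spanned by a nearly regular integer tetrahedron of the least volume, and all perfect configurations are layered. The corresponding hard-core model has an m-potential, obeys a Peierls bound and has no sliding. We then prove that it has a phase transition at every large fugacity. The latter result also holds for $D^2=6$ and for all $D^2=2\ell^2$, $\ell\in\mathbb N$. It covers the cases with infinitely many periodic ground states and needs no list of low-energy excitations. The packing part rests on Hales' proof of Kepler's conjecture.
\end{abstract}

\section{Introduction}

An admissible configuration (AC) of the hard-core (HC) model with diameter $D$ is a set $\phi\subset\Z^3$ whose points, called particles, are at Euclidean distance at least $D$ from each other. A finite AC has weight $u^{\sharp\phi}$, where $u>0$ is the fugacity. For $u>1$ the periodic ground states (PGSs) are the periodic ACs of maximal density. There are thus two problems: to find the dense-packings of $\Z^3$, and to describe the Gibbs measures for large $u$.

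Mazel, Stuhl and Suhov \cite{MSS1} solved the first problem for the attainable values $D^2\le12$ and for $D^2=2\ell^2$. The latter are the values for which the face-centered cubic (FCC) packing fits into $\Z^3$, so that Kepler's conjecture \cite{Ha1} applies directly. They obtained extreme periodic Gibbs measures (EPGMs) from the Pirogov--Sinai (PS) theory \cite{PS,Za} when there are finitely many PGSs, and from its extension \cite{BS} for $D^2=5$. They left open the Gibbs measures for $D^2=6$ and for $D^2=2\ell^2$ with $3\mid\ell$, and the packing problem for all other $D$; see also \cite{MSS2}. The general crystallization criteria in \cite{JL,HJ,He} do not reach these cases, since they start from a finite list of known dense-packings. For planar lattices the packing problem was solved in \cite{MSS3} in terms of minimal triangles.

Seven questions are posed in \cite{MSS1}. The first six ask whether there is always a periodic dense-packing, whether it can be taken to be a sub-lattice, how to describe this sub-lattice, whether sliding occurs for only finitely many $D$, whether there is an m-potential, and whether a Peierls bound holds. Our first result, Theorem~4A, answers these for all $D\ge D_0$, where $D_0$ is an absolute constant. Set
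\begin{equation}\label{VD}
V_D:=6\min\{\vol T:\ T\text{ is a tetrahedron with vertices in }\Z^3\text{ and edge lengths in }[D,D+1]\}.
\end{equation}
Then the maximal density is exactly $1/V_D$. The perfect configurations (PCs) are cosets of the lattices spanned by the minimizing tetrahedra and, if one of these is \emph{twinned} (see Section~\ref{S4}), their layered modifications.

Our second result, Theorem~\ref{gibbs}, concerns any HC model with an m-potential and layered PCs. For large $u$, a sample of any periodic Gibbs measure is a sparse perturbation of one PC, and this PC can be read off at infinity. In particular, the Gibbs measure is not unique. Table~1 lists the consequences.

\begin{table}[ht]\centering
\begin{tabular}{|c|c|c|c|}\hline
diameter&density&PCs&extreme Gibbs measures\\ \hline
$D\ge D_0$, no twinning&$1/V_D$&finitely many&at least $V_D$ EPGMs\\ \hline
$D\ge D_0$, twinning&$1/V_D$&layered continuum&at least $V_D$\\ \hline
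$D^2=2\ell^2$, $3\mid\ell$&$1/(2\ell^3)\,{}^*$&layered continuum$\,{}^*$&at least $2\ell^3$\\ \hline
$D^2=6$&$1/12\,{}^*$&layered continuum$\,{}^*$&at least $12$\\ \hline
\end{tabular}
\caption{A summary of results. The last column refers to $u\ge u_0(D)$. Entries marked $*$ are from \cite{MSS1}.}
\end{table}

The packing argument compares two scales. After division by $D$, a good integer lattice exceeds the optimal volume per particle in $\R^3$ by $o(1/D)$. On the other hand, an integer configuration lying within $c/D$ of an optimal packing of $\R^3$ is \emph{exactly} an affine image of it. A linear stability form of Hales' inequality makes every other local arrangement cost at least $c/D$.

Several ideas are borrowed. Hales' score was first used for this model in \cite{MSS1}, and \eqref{VD} is modeled on \cite{MSS3}. The rigidity of tetrahedra and octahedra was used for FCC crystallization in \cite{FT}. Lemma~\ref{flux} is a symmetric form of the Ma\~n\'e--Conze--Guivarc'h lemma; cf.\ \cite{Bo}. The closest predecessor of Theorem~\ref{gibbs} is the theory of stratified phases of Holick\'y and Zahradn\'\i k \cite{HZ}, which also reduces the problem to a one-dimensional energy. We allow several stacking directions and give an independent proof. It combines the stable contours of \cite{Za} with a multi-scale removal of isolated defects in the spirit of \cite{FS,Ga,BK}.

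Two things are not achieved here. The constant $D_0$ comes from compactness and is not explicit, so finitely many diameters remain untreated. Also, we do not determine which stackings are dominant. Hence the seventh question of \cite{MSS1}, and its conjecture that hexagonal close-packings (HCP) dominate for $3\mid\ell$, remain open.

Section~\ref{S2} introduces the technical notions. Section~\ref{S3} treats stability in $\R^3$. Section~\ref{S4} deals with large $D$, and Section~\ref{S5} with $D^2=6$ and $D^2=2\ell^2$. Section~\ref{S6} is an appendix containing the proof of Theorem~\ref{gibbs}.

\section{The HC model: m-potentials, layered systems and islands}\label{S2}

We write $B(x,r)$ for the closed Euclidean ball, and $C,c$ for positive constants whose values may change. A function of a configuration and one or two points is \emph{invariant} if it is unchanged by simultaneous shifts, and \emph{symmetric} if it is unchanged by the inversion $x\mapsto-x$. It has \emph{range} $r$ if it depends only on the configuration within distance $r$ of the first point.

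By an \emph{m-potential} we mean an invariant function $W(x,\phi)\ge0$ of finite range such that, for a constant $w>0$,
\begin{equation}\label{mpot}
\sum_{x\in\Z^3}\big(W(x,\phi)-w\big)=-\sharp\phi\qquad\text{for every finite AC }\phi,
\end{equation}
and such that $W(\cdot,\varphi)\equiv0$ for some AC $\varphi$. These $\varphi$ are the PCs. For $u>1$, the function $(\ln u)(W-w)$ is then an m-potential in the sense of \cite{HS,MSS1}. Applying \eqref{mpot} to the part of an AC in a large cube, we see that $w$ is the maximal density, that every PC has density $w$, and that the PGSs are the periodic PCs. Likewise, if $\phi$ differs from a PC $\varphi$ at finitely many sites, then
\begin{equation}\label{loss}
\sharp(\varphi\setminus\phi)-\sharp(\phi\setminus\varphi)=\sum_xW(x,\phi).
\end{equation}

\subsection{Layered systems}

A \emph{family} is given by a rank two lattice $L=\Z a+\Z b\subset\Z^3$ and a finite non-empty set $A\subset\Z^3$ of \emph{steps}. The steps are distinct modulo $L$ and lie in one plane parallel to $L$, at a distance from $L$ called the \emph{spacing}. The members of the family are the sets
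\[
\bigcup_{k\in\Z}(L+p_k),\qquad p_0\in\Z^3,\quad p_{k+1}-p_k=\omega_k,
\]
where $\omega\in A^{\Z}$ is an arbitrary \emph{word}. A union $\cS$ of finitely many families is a \emph{layered system of scale $\varrho$} if the following two conditions hold.
\begin{itemize}
\item[(L1)] In each family $a$, $b$ and the steps have length at most $\varrho$, and the spacing exceeds $\varrho/2$.
\item[(L2)] Two families with the same $L$ and a common step (modulo $L$ and sign) have the same members. Such families are identified.
\end{itemize}
A particle of the $k$th layer is a \emph{fault} if $\omega_{k-1}\ne\omega_k$. Members without faults are lattice cosets. We need two facts.
\begin{itemize}
\item[(F1)] If $\varphi,\varphi'\in\cS$ agree on $B(v,\varrho)$ and $v$ is a fault of $\varphi$, then $v$ is a fault of $\varphi'$, and both belong to the same unique family.
\item[(F2)] If $\varphi\in\cS$ has no fault in $B(x,r)$, $r\ge3\varrho$, then it agrees on $B(x,r-\varrho)$ with a lattice coset from its family. Two lattice cosets from $\cS$ that agree on a ball of radius $3\varrho$ are equal.
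\end{itemize}
For (F1), let $L,L'$ be the layer lattices. Suppose a generator $e$ of $L'$ is transversal to $L$. By (L1), the particles $v\pm e$ lie in the two layers of $\varphi$ adjacent to $v$, which gives $\omega_{k-1}=\omega_k$, a contradiction. So $L'$ is parallel to $L$, and each lattice contains the generators of the other. By (L1) again, $v+\omega_k$ and $v-\omega_{k-1}$ lie in the layers of $\varphi'$ adjacent to $v$. Now (L2) applies. Fact (F2) holds because each point in the plane of a layer is within $\varrho$ of that layer, and the lattices are generated by vectors of length at most $\varrho$.

Call a configuration \emph{$r$-regular at $x$} if it agrees with a member of $\cS$ on $B(x,r)$.

\begin{lemma}\label{geom}
There are $r_*\ge20\varrho$ and an integer $K\ge20$, depending on $\cS$, with the following properties.

{\rm(a)} If two configurations agree off a finite set and both are $r_*$-regular at every site where they differ, then they are equal. In particular, two members of $\cS$ that agree on $B(o,t+r_*)\setminus B(o,t)$ agree on $B(o,t)$.

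{\rm(b)} Let $R\ge200\varrho$ and $\rho\ge4R$. A configuration that is $20\varrho$-regular on $B(o,K\rho)\setminus B(o,R)$ agrees with a member of $\cS$ on $B(o,\rho)\setminus B(o,2R)$. If it is $20\varrho$-regular on all of $B(o,K\rho)$, it agrees with a member on $B(o,\rho)$.
\end{lemma}

\begin{proof}
(a) Take a vector $\lambda$ that is normal to no layer plane, and a site $x$ of disagreement with the least $\lambda\cdot x$. The members $\varphi,\varphi'$ describing the two configurations on $B(x,r_*)$ agree on the half-ball $\lambda\cdot y<\lambda\cdot x$.

Suppose one of them has a fault in $B(x,10\varrho)$. Choose $e\in\{\pm a,\pm b\}$ with $\lambda\cdot e<0$. If $r_*$ is large, a shift by a multiple of $e$ gives a fault $v$ with $B(v,\varrho)$ inside the half-ball. By (F1), both members are $e$-periodic. They agree at $x+e$, hence at $x$. If neither has such a fault, (F2) shows that they agree with the same lattice coset near $x$. Both cases contradict the choice of $x$. For the second assertion, glue one member inside $B(o,t)$ to the other one outside.

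(b) Let $\sigma$ be the configuration and put $S(t,t')=B(o,t')\setminus B(o,t)$. If $\sigma$ has no fault in $S(1.5R,2\rho)$, then (F2), applied in overlapping balls, shows that it agrees with a single lattice coset on $S(2R,\rho)$. Otherwise fix such a fault and its family $\cF=(L,A)$.

In the regular region, the shifts of a fault by the generators of its layer are faults. A plane meets a spherical shell in a connected set. So every fault in $S(1.5R,10\rho)$ extends along its plane up to radius $(K-1)\rho$. There are finitely many layer directions. Hence, for $K$ large, two such non-parallel planes would cross on the sphere of radius $K\rho/2$. Near the crossing, one member of $\cS$ would have faults of two families, contrary to (F1). Thus all faults in $S(1.5R,10\rho)$ are parallel to $L$.

We claim that for every site $x\in S(1.7R,9\rho)$, the configuration $\sigma$ agrees on $B(x,10\varrho)$ with a member of $\cF$. This is true near the plane of the chosen fault. Assume it for $x$, and let $\varphi'$ describe $\sigma$ near an adjacent site $x'$. If $\varphi'$ has a fault in $B(x',12\varrho)$, its layers are parallel to $L$. Comparison on $B(x,10\varrho)$ shows that it has layer lattice $L$ and a step from $A$, so $\varphi'\in\cF$. If it has no such fault, $\sigma$ agrees with a lattice coset on $B(x',11\varrho)$, and (F2) at $x$ shows that this coset is in $\cF$. The claim follows.

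Finally, take a segment normal to $L$, of length $4\rho$, whose midpoint is in $o+\R L$ at distance $2\rho$ from $o$. The layers of $\sigma$ along it differ by steps from $A$. So one member $\varphi\in\cF$ agrees with $\sigma$ within distance $3\varrho$ of the segment. Any site of $S(2R,\rho)$ can be brought there by moves $\pm a,\pm b$ within $S(1.7R,9\rho)$, and these moves preserve both $\sigma$ and $\varphi$. The proof without the hole is the same.
\end{proof}

The next lemma turns an inequality for periodic means into a pointwise one.

\begin{lemma}\label{flux}
Let $\Phi(v,\varphi)$, $v\in\varphi\in\cS$, be invariant and symmetric, with a non-negative mean on each periodic member. Let $\psi$ be non-increasing and summable. Assume $|\Phi(v,\varphi)-\Phi(v,\varphi')|\le\psi(n)$ whenever $\varphi,\varphi'$ lie in a common family and agree on $B(v,n\varrho)$, $n\ge0$. Then there is an invariant function $J(v,v',\varphi)=-J(v',v,\varphi)$, vanishing for $|v-v'|>\varrho$, such that
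\[
\Phi(v,\varphi)+\sum_{v'}J(v,v',\varphi)\ge0,\qquad |J|\le C\sum_m\psi(m).
\]
If $\varphi,\varphi'\in\cS$ agree on $B(v,n\varrho)$, their values of $J(v,v',\cdot)$ differ by at most $C\sum_{m\ge n/C-C}\psi(m)$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Fix a family. The value of $\Phi$ on layer $0$ is a function $\Phi(\omega)$ of the word. By (L1), it changes by at most $\psi_1(n)=\psi(\lfloor n/2\rfloor)$ between words that agree on $[-n,n]$. Let $S$ be the left shift. Comparing a block of $\omega$ with its periodic repetition gives $\sum_{i=-N}^{-1}\Phi(S^i\omega)\ge-C\sum\psi$. Put
\[
g(\omega)=\inf\Big\{\sum_{i=-N}^{-1}\Phi(S^i\omega')+\sum_{i\ge0}\big[\Phi(S^i\omega')-\Phi(S^i\omega)\big]:\ N\ge0,\ \omega'_i=\omega_i\text{ for }i\ge0\Big\}.
\]
Then $-C\sum\psi\le g\le0$. A competitor $(N,\omega')$ for $\omega$ gives the competitor $(N+1,S\omega')$ for $S\omega$, so
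\begin{equation}\label{sub}
g(S\omega)-g(\omega)\le\Phi(\omega).
\end{equation}
If $\tilde\omega=\omega$ on $[-n,n]$, replace the non-negative half of $\omega'$ by that of $\tilde\omega$. The first sum changes by at most $\sum_{m\ge n}\psi_1(m)$, and the $i$th bracket by at most $2\psi_1(\max(i,n-i))$. So $g$ has the variation bound claimed for $J$.

Inversion in a particle of layer $0$ replaces $\omega$ by $\check\omega_k=\omega_{-1-k}$. Since $\Phi(\check\omega)=\Phi(\omega)$, the function $-g(S\check\omega)$ also satisfies \eqref{sub}. Replace $g$ by $\frac12[g(\omega)-g(S\check\omega)]$. It now vanishes on constant words.

For $v$ in layer $k$ set $J(v+\omega_k,v)=-J(v,v+\omega_k)=g(S^{k+1}\omega)$, and let $J=0$ on other pairs. Then $J=0$ on lattice cosets, so $J$ is well defined on $\cS$ by (F1). The pointwise inequality is \eqref{sub}.

Let $\varphi,\varphi'$ agree on $B(v,n\varrho)$. If they have a fault in $B(v,(n-1)\varrho)$, they are in one family, and their words agree for $n$ steps on each side of $v$. Otherwise both words are constant for $n-1$ steps on each side, and both values of $J$ are within the stated bound of $0$.
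\end{proof}

\subsection{Defects and islands}\label{isl}

Suppose now that the model has an m-potential whose PCs form a layered system $\cS$. By compactness, if $W(\cdot,\sigma)$ vanishes on a large enough ball about $x$, then $\sigma$ is $r_*$-regular at $x$. Averaging $W$ over such a ball and over the inversion, we may assume that $W$ is symmetric and that $W(x,\sigma)=0$ implies $r_*$-regularity at $x$. The sites of
\[
\Delta(\sigma)=\{x:\ W(x,\sigma)>0\}
\]
are called \emph{defects}. Fix an integer $R_0\ge10(r_*+\text{range of }W)$ and set $R_j=(1000K)^jR_0$.

An \emph{island of level $j$} is a non-empty set $\gamma\subset\Delta(\sigma)$ of diameter at most $R_j$, at distance greater than $R_{j+1}/10$ from $\Delta(\sigma)\setminus\gamma$. Let $x\in\gamma$. By Lemma~\ref{geom}(b), $\sigma$ agrees with a PC on $B(x,100R_j)\setminus B(x,2R_j)$. To \emph{erase} $\gamma$ is to replace $\sigma$ by this PC in $B(x,2R_j)$. By Lemma~\ref{geom}(a), the result depends neither on the PC nor on $x$. It is an AC with defect set $\Delta(\sigma)\setminus\gamma$.

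Following \cite{MSS1,MSS2}, we speak of \emph{sliding} if finite perturbations of PCs can change arbitrarily many sites while losing a bounded number of particles.

\begin{corollary}\label{noslide}
A model with an m-potential and a layered system of PCs has no sliding.
\end{corollary}

\begin{proof}
Let $\sigma$ be a finite perturbation of a PC $\varphi$ that loses $n$ particles. By \eqref{loss}, it has at most $Cn$ defects. For some $j\le(Cn)^2$, no distance between defects lies in $(R_j,R_{j+1}/10]$. Then $\Delta(\sigma)$ is a union of islands of level $j$. Erasing them gives $\varphi$, by Lemma~\ref{geom}(a). So at most $CnR_j^3$ sites were changed.
\end{proof}

\begin{theorem}\label{gibbs}
Suppose the HC model has an m-potential with $w<1$ whose PCs form a layered system $\cS$. There are $u_0,c>0$ such that the following holds for $u\ge u_0$. There is a shift-covariant, tail-measurable map $\sigma\mapsto\sigma^\infty\in\cS$ which is defined almost surely for every periodic Gibbs measure. Under each such measure, the expected density of sites where $\sigma$ and $\sigma^\infty$ differ is at most $u^{-c}$.

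Consequently, no shift-invariant Gibbs measure is extreme, and there are at least $1/w$ mutually singular extreme Gibbs measures.
\end{theorem}

The proof is given in Section~\ref{S6}.

\section{Scores and stability of dense-packings in $\R^3$}\label{S3}

In this section $\Lambda\subset\R^3$ is a saturated packing: its points are at distance at least $1$, and no point can be added. The \emph{Barlow packings} are the FCC and HCP packings and the other close stackings of triangular layers, in any position. Each has volume $v_0=1/\sqrt2$ per point and defines a face-to-face tiling by regular unit tetrahedra and octahedra. Eight tetrahedra and six octahedra meet at each point.

A \emph{score} is a bounded invariant function $h(v)=h(v,\Lambda)$, $v\in\Lambda$, of finite range, that obeys the \emph{sum rule}: for periodic $\Lambda$, the sum of $h$ over a period equals the volume of the period cell. An example is the volume of the Voronoi cell $\cV(v)$. Convex combinations of scores are scores.

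\begin{thmH}
There is a score $h_{\rm H}\ge v_0$ with the following property. For every $\eta>0$ there is $c>0$ such that, if $h_{\rm H}(v)<v_0+c$, then exactly twelve other points lie within distance $1.2$ of $v$, and they are $\eta$-close to an FCC or HCP kissing pattern about $v$.
\end{thmH}

Here $h_{\rm H}$ is the Voronoi volume plus the correction term of \cite{Ha1}, rescaled to unit diameter. It is a decreasing affine function of Hales' score of the decomposition star at $v$. The correction only moves volume between nearby points, which gives the sum rule; see \cite[Lemma 5.10, Theorem 5.11]{Ha1} and \cite[proof of Proposition 3.14]{FH}. The inequality and its equality case are \cite[Theorems 1.7, 6.1 and Corollary 6.3]{Ha1}. The form with $\eta$ follows because the space of stars is compact and the score is continuous on it. We also use that a packing in which every point has an FCC or HCP kissing pattern is a Barlow packing \cite[Section 1.3]{Ha2}.

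Let $\delta_r(v)$ be the infimum of those $\delta\le1/10$ for which there is a Barlow packing $\beta$ such that $\Lambda\cap B(v,r)$ is within $\delta$ of $\beta$ and $\beta\cap B(v,r)$ is within $\delta$ of $\Lambda$. If there is no such $\delta$, put $\delta_r(v)=1/10$.

\begin{proposition}\label{stab}
There are a symmetric score $h\ge v_0$ and $\theta>0$ with the following properties.

{\rm(i)} For every $r$ there are $r',c>0$ such that $\sum_{v'\in\Lambda\cap B(v,r')}(h(v')-v_0)\ge c\,\delta_r(v)$.

{\rm(ii)} Suppose $\Lambda$ agrees on $B(v,10)$ with the image of a Barlow packing under an affine map whose linear part is sufficiently close to an isometry. If this image has volume $v_0+s$ per point, then $h(v)\ge v_0+\theta s$.
\end{proposition}

\begin{proof}
By Theorem H and compactness, for all $r,\eta$ there are $r',c>0$ such that
\begin{equation}\label{soft}
\sum_{v'\in\Lambda\cap B(v,r')}(h_{\rm H}(v')-v_0)<c\quad\Longrightarrow\quad\delta_r(v)<\eta .
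\end{equation}
Indeed, a limit of counterexamples with $r'\to\infty$ and $c\to0$ has only FCC and HCP kissing patterns.

Fix a small $\eta$ and call $v$ \emph{good} if $\delta_5(v)<\eta$. A \emph{cell} is a set $X\subset\Lambda$ of four or six points that is pointwise within $2\eta$ of the vertex set of a regular unit tetrahedron or octahedron. Let $[X]$ be its convex hull. Put
\[
m(v)=\vol\cV(v)+\sum_{X\ni v}\Big(\frac1{\sharp X}\sum_{v'\in X}\vol\big([X]\cap\cV(v')\big)-\vol\big([X]\cap\cV(v)\big)\Big).
\]
For each cell the brackets add up to zero over $v\in X$, so $m$ is a symmetric score.

If $v$ is good, the cells containing $v$ are the perturbed copies of the fourteen tiles of $\beta$ at $v$. In a Barlow packing, each closed Voronoi cell lies in the interior of the union of the tiles at its center. This strict inclusion survives small perturbations. Hence the cells at $v$ cover $\cV(v)$ without overlaps, and each is covered by the Voronoi cells of its vertices. Therefore
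\begin{equation}\label{mgood}
m(v)=\sum_{X\ni v}\frac{\vol[X]}{\sharp X}\qquad\text{for good }v.
\end{equation}
For regular tiles this sum equals $v_0$.

The regular tetrahedron and octahedron are infinitesimally rigid, and their edge lengths are smooth local coordinates on the space of shapes. By symmetry, all partial derivatives of the volume in these coordinates are equal at the regular shape. By homogeneity they are positive. Let $\xi(X)$ be the sum of $|e|-1$ over the edges $e$ of $X$. All its terms are non-negative, so for $\eta$ small
\begin{equation}\label{mlin}
m(v)\ge v_0+c\sum_{X\ni v}\xi(X)\qquad\text{for good }v.
\end{equation}

Average $h_{\rm H}$ over the inversion, and let every point share its excess over $v_0$ equally among the points in a large fixed ball about it. This gives a symmetric score $\hat h\ge v_0$. By \eqref{soft}, $\hat h\ge v_0+c$ at all points that are not good. Since $m$ is bounded, for small $\theta$ the score
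\[
h=(1-\theta)\hat h+\theta m
\]
is at least $v_0+c$ at these points. At good points, $h-v_0\ge\theta(m-v_0)\ge0$. Everywhere, $h-v_0\ge c(\hat h-v_0)$.

In the setting of (ii), the point $v$ is good and \eqref{mgood} gives $m(v)=v_0+s$. This proves (ii).

For (i) we may assume that the sum, denoted by $t$, is small. By \eqref{soft}, $\Lambda$ is then as close as we wish to a Barlow packing on $B(v,r+10)$. By \eqref{mlin}, the cells meeting $B(v,r+2)$ have $\xi(X)\le Ct$. By rigidity, each is within $Ct$ of the image of its tile under an isometry close to the identity. For two cells with a common face, these isometries differ by at most $Ct$ on that ball. The cells are connected through faces, so a single isometry serves for all of them. Hence $\delta_r(v)\le Ct$, with $C$ depending on $r$.
\end{proof}

\section{Case $D\ge D_0$}\label{S4}

In this section $D$ is large, and the constants $C,c$ do not depend on it. Call a tetrahedron with vertices in $\Z^3$ \emph{tight} if its edge lengths lie in $[D,D+1]$, and \emph{minimal} if it also attains the minimum in \eqref{VD}. For a tight tetrahedron $(0,a,b,z)$ put
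\[
z'=z-\tfrac23(a+b).
\]
We call it \emph{twinned} if $(0,-a,-b,z')$ is tight as well; in particular, this requires $a+b\in3\Z^3$. Associate with it the family with $L=\Z a+\Z b$, taking $A=\{z,z'\}$ in the twinned case and $A=\{z\}$ otherwise. Let $\cT_D$ be the union of all these families, over all tight tetrahedra and all orderings of their vertices. Let $\cS_D$ be the union of those coming from minimal tetrahedra.

The members of $\cT_D$ are exactly the subsets of $\Z^3$ that are affine images of Barlow packings with all contacts mapped to lengths in $[D,D+1]$. After division by $D$, the linear part of the map is within $C/D$ of an isometry. So the members are ACs, the images of contacts are the only pairs at distance at most $D+1$, and the volume per particle is $|\det(a,b,z)|$. Thus $L$ and one step determine the tetrahedron up to a shift, and hence the second step modulo $L$. Consequently, any union of these families is a layered system of scale $D+1$.

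\begin{thmA}
There is $D_0$ such that the following holds for all $D\ge D_0$.

{\rm(i)} The HC model has an m-potential $W$ of range at most $CD$, with $w=1/V_D$. The set $\cS_D$ exhausts all PCs. In particular, the maximal density is $1/V_D$, and it is attained on the sub-lattice spanned by any minimal tetrahedron.

{\rm(ii)} {\rm(The Peierls bound.)} $W(x,\phi)\ge cD^{-6}$ unless $\phi$ agrees with a PC on $B(x,25D)$.

{\rm(iii)} There is no sliding.
\end{thmA}

\begin{lemma}\label{approx}
For large $D$ tight tetrahedra exist, and $0\le V_D-v_0D^3=o(D^2)$.
\end{lemma}

\begin{proof}
Let the columns of a matrix $T$ span a regular unit tetrahedron. For a non-zero integer matrix $Y$, the function $O\mapsto\operatorname{tr}(Y^{\rm T}OT)$ on $SO(3)$ is real-analytic. It is not constant, having zero mean and positive mean square. Hence its distribution under Haar measure is absolutely continuous. By the Riemann--Lebesgue lemma and Weyl's criterion, $tOT$ becomes uniformly distributed modulo $\Z^9$ as $t\to\infty$.

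So, given $\eta>0$, for all large $D$ there is $O$ such that the columns of $(D+3\eta)OT$ are within $\eta$ of integer vectors. These vectors span a tetrahedron with edge lengths in $[D,D+5\eta]$. Thus $V_D\le v_0D^3+C\eta D^2$. The lower bound is Theorem H applied to a lattice.
\end{proof}

\begin{proof}[Proof of Theorem 4A]
Put $\eps=V_D/D^3-v_0$ and $t=\max(\sqrt{\eps/D},D^{-2})$. By Lemma~\ref{approx},
\[
\eps=o(t),\qquad t=o(1/D).
\]

\emph{Step 1: local saturation.} Tile $\R^3$ by closed cubes with a rational side in $[D/3,D/2]$, and color them in $64$ colors according to their position modulo $4$. The cubes have diameter less than $D$, and two cubes of one color are at distance at least $D$. Start from an AC $\phi$ and run through the colors. In each cube of the current color, add the lexicographically least point at distance at least $D$ from all points present, if there is one.

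After division by $D$ we get a saturated packing $\Lambda$. The rule has range $CD$ and commutes with a finite-index group of $\Z^3$-shifts. It adds nothing in the interior of a region where $\phi$ agrees with a member of $\cT_D$. With $h$ from Proposition~\ref{stab}, set
\[
e(v)=\begin{cases}h(v)-v_0-\eps,&v\in D^{-1}\phi,\\ h(v),&v\text{ is an added point}.\end{cases}
\]
For periodic $\phi$, the sum of $e$ over a period cell of $D\Lambda$, with volume $\rm Vol$ and containing $n$ particles of $\phi$, equals $({\rm Vol}-V_Dn)/D^3$. We shall redistribute $e$ locally so that it becomes non-negative.

\emph{Step 2: flat points.} Write the volume per particle in a member of $\cT_D$ as $D^3(v_0+s)$. The families with $s\le t$ form a layered system. On it, consider $\Phi=h-v_0-s$, where $h$ is evaluated on the member divided by $D$. This function depends on boundedly many letters of the word and has mean zero on periodic members. Every block of $n$ letters occurs in a word of period $n$, and $h\ge v_0$. Hence $|\Phi|\le Ct$.

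Lemma~\ref{flux} gives $J$ of range $CD$ with $|J|\le Ct$. The non-negative function $\Phi+\sum J$ has mean zero on periodic members. So it vanishes on them and, having finite range, on all members.

From now on, distances refer to $\Lambda$. Fix an absolute constant $r\ge30$ that exceeds the ranges of $h$ and $J$ by at least $5$. Call $v\in\Lambda$ \emph{flat} if $B(v,r)$ contains no added point and $\Lambda$ agrees there with $D^{-1}\varphi$ for some $\varphi\in\cT_D$. The value $s=s(v)$ is then determined, and it is the same for two flat points within distance $2$. Call $v$ \emph{inner} if all points within distance $2$ of it are flat. Put
\[
e_1(v)=e(v)+\sum_{v'}J(v,v'),
\]
where only pairs of flat points with $s\le t$ contribute.

For an inner point, $e_1(v)=s-\eps$ if $s\le t$. If $s>t$, then $e_1(v)\ge\theta s-\eps\ge D^{-3}$ by Proposition~\ref{stab}(ii). Since $D^3(s-\eps)$ is a non-negative integer, we obtain
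\begin{equation}\label{inner}
\text{for inner }v:\qquad e_1(v)=0\ \text{ if }s(v)=\eps,\qquad e_1(v)\ge D^{-3}\ \text{ otherwise}.
\end{equation}
At all points $e_1\ge h-v_0-Ct$, and at added points $e_1\ge v_0$.

\emph{Step 3: the arithmetic gap.} We claim that $v$ is flat whenever $B(v,r+7)$ contains no added point and $\delta_{r+6}(v)<c/D$, for a small absolute $c$.

Let $\beta$ be the nearby Barlow packing. For $y\in\beta\cap B(v,r+6)$, let $\pi(y)\in D^{-1}\Z^3$ be the point of $\Lambda$ close to $y$. Take a tetrahedron $y_0,\dots,y_3$ of $\beta$ near $v$. The steps of $\beta$ have the form $z$ and $z-\frac23(a+b)$, so
\[
3y=\sum_ik_iy_i,\qquad k_i\in\Z,\quad\sum_ik_i=3,\quad|k_i|\le C.
\]
The vector $3\pi(y)-\sum_ik_i\pi(y_i)$ belongs to $D^{-1}\Z^3$ and has length at most $Cc/D<1/D$. Hence it is zero, and $\pi$ is the restriction of an affine map. Contacts are mapped to lengths in $[1,1+2c/D]$. Keep the steps between the layers that meet $B(v,r+1)$, and continue the word by repeating its end letters. This gives the required member of $\cT_D$ and proves the claim.

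Together with Proposition~\ref{stab}(i), the claim gives an absolute $r''$ such that the sum of $e_1$ over $B(v,r'')$ is at least $c/D-Ct$ whenever $v$ is not inner. As $t=o(1/D)$, this ball contains a point with $e_1\ge c_1/D$, where $c_1>0$ is absolute. Let each point with $e_1\ge c_1/D$ share half of its value equally among the points within distance $r''$. Call the result $e_2$.

A point that is not inner now has $e_2\ge c/D-Ct$. In view of \eqref{inner}, $e_2\ge0$ everywhere, and
\begin{equation}\label{e2}
e_2(v)\ge\tfrac12D^{-3}\quad\text{unless $v$ is inner and }s(v)=\eps.
\end{equation}
If $\phi\in\cS_D$, then $e_2\equiv0$.

\emph{Step 4: the potential.} Spread the amount $D^3e_2(v)/V_D$ equally over the sites of $\Z^3\cap B(Dv,D)$. Sum over $v$, and average over the finitely many $\Z^3$-shifts of the colored tiling. This defines an invariant function $W\ge0$ of range $CD$.

By Step 1, the mean of $W$ on a periodic AC equals $1/V_D$ minus the density. For $\phi=\varnothing$ this gives $W\equiv1/V_D$. For a sparse periodic repetition of a finite AC, it then gives \eqref{mpot}.

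Every site $x$ is within distance $D$ of some point $Dv$. By \eqref{e2}, either $W(x,\phi)\ge cD^{-6}$, or $\phi$ agrees with a member of $\cS_D$ on $B(x,25D)$. The members of $\cS_D$ have $W\equiv0$. Conversely, if $W(\cdot,\phi)\equiv0$, then by Lemma~\ref{geom}(b) $\phi$ agrees with a member of $\cS_D$ on every ball. Since $\cS_D$ is closed, $\phi\in\cS_D$. This proves (i) and (ii). Assertion (iii) is Corollary~\ref{noslide}.
\end{proof}

\begin{remark}
For a tight tetrahedron $T$, let $E$ be the sum of its squared edge lengths minus $6D^2$. Then $6\vol T=v_0D^3+\frac14v_0DE+O(E^2/D)$. By Lemma~\ref{approx}, minimal tetrahedra have $E=o(D)$, so the error term is $o(D)$. Hence the dense-packing sub-lattices are found as follows: among tight tetrahedra, first minimize the integer sum of squared edge lengths, and then the determinant.
\end{remark}

\begin{thmB}
Let $D\ge D_0$ and $u\ge u_0(D)$. Then the conclusions of Theorem~\ref{gibbs} hold with $\cS=\cS_D$. In particular, there are at least $V_D$ extreme Gibbs measures.

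If no minimal tetrahedron is twinned, there is a non-empty set of lattices in $\cS_D$, closed under $\Z^3$-symmetries, whose cosets generate distinct EPGMs, and there are no other EPGMs.
\end{thmB}

\begin{proof}
The first part follows from Theorems 4A and~\ref{gibbs}. Without twinning, $\cS_D$ is finite, and \eqref{loss} with Theorem 4A(ii) is the Peierls condition. For a finite-range model with finitely many PGSs obeying this condition, the EPGMs at large $u$ are exactly those generated by the stable PGSs, and at least one PGS is stable. See \cite{Za}, and \cite{MSS4} for hard-core interactions. Stability is preserved by the symmetries of the model.
\end{proof}

\section{Cases $D^2=6$ and $D^2=2\ell^2$}\label{S5}

\begin{theorem}
Let $D^2=6$ or $D^2=2\ell^2$, $\ell\in\mathbb N$, and let $u\ge u_0(D)$. Then the conclusions of Theorem~\ref{gibbs} hold. In particular, there are at least $12$, respectively $2\ell^3$, extreme Gibbs measures.
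\end{theorem}

\begin{proof}
For $D^2=6$, an m-potential with $w=1/12$ is constructed in \cite[Section 5]{MSS1}. By \cite[Theorem 5.1]{MSS1}, the PCs are the members of the following two families and of their images under $\Z^3$-symmetries:
\begin{align*}
L&=\Z(1,-2,1)+\Z(-1,-1,2),&A&=\{(2,1,1),(1,2,1),(1,1,2)\};\\
L&=\Z(1,-1,2)+\Z(-1,1,2),&A&=\{(2,1,1),(1,2,1)\}.
\end{align*}
All these vectors have length $\sqrt6$, the spacings are $4/\sqrt3$ and $3/\sqrt2$, and $L$ determines the family. So the PCs form a layered system of scale $\sqrt6$.

For $D^2=2\ell^2$, carry out Steps 1 and 4 above with $\eps=0$, with $2\ell^3$ in place of $V_D$, and with $e$ in place of $e_2$. Now $e\ge0$ from the start, so $D$ need not be large. We have $W\equiv0$ iff no point is added and $h\equiv v_0$. By Proposition~\ref{stab}(i), this forces $\Lambda$ to be a Barlow packing. Conversely, $h\equiv v_0$ on a Barlow packing, because each bounded piece of it occurs in a periodic one. The PCs are thus the Barlow packings of diameter $D$ contained in $\Z^3$, as in \cite{MSS1}. They include the lattice spanned by $(\ell,\ell,0)$, $(\ell,0,\ell)$, $(0,\ell,\ell)$. As in Section~\ref{S4}, they form a layered system, of scale $D$.
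\end{proof}

\section{Appendix: Gibbs measures for layered systems}\label{S6}

We prove Theorem~\ref{gibbs}, in the setting of Section~\ref{isl}. Put
\[
\tau=(\ln u)\min\{W:\ W>0\}-1,\qquad E_j=2^j\tau,\qquad\eps_j=e^{-E_j/4}.
\]
Constants may depend on the model, but not on $u$ or on the levels. For every $p$, the sum $\sum_j\sqrt{\eps_j}\,R_j^p$ tends to $0$ as $u\to\infty$. We take $u$ large without further mention.

The plan is to sum out, level by level, the islands that have a small total weight. We then show that each remaining defect carries an energy which doubles at every level.

\subsection{Summing out islands}

We define inductively sets of ACs $\Omega_0\supset\Omega_1\supset\dots\supset\cS$ and maps $T_j:\Omega_j\to\Omega_{j+1}$. We also define invariant symmetric functions $G_j(x,\sigma)$, $\sigma\in\Omega_{j+1}$, that satisfy
\begin{equation}\label{G}
|G_j|\le\sqrt{\eps_j},\qquad|G_j(x,\sigma)-G_j(x,\sigma')|\le\sqrt{\eps_j}\,e^{-r/R_{j+1}}\quad\text{if }\sigma=\sigma'\text{ on }B(x,r).
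\end{equation}
Let $\Omega_0$ consist of all ACs. Given $\Omega_j$ and $G_0,\dots,G_{j-1}$, put
\[
F_j=\sum_{i<j}G_i,\qquad H_j(\sigma)=\sum_x\big[(\ln u)(W(x,\sigma)-w)+F_j(x,\sigma)\big].
\]
By \eqref{G}, differences of $H_j$ are well defined for configurations that differ at finitely many sites.

An \emph{insertion} of level $j$ into $\sigma$ is a configuration $\sigma^\gamma$ with an island $\gamma$ of level $j$ whose erasure gives $\sigma$. Here $\gamma$ stands for the island together with the new values near it. A site $x$ is \emph{$j$-stable} in $\varphi\in\cS$ if
\begin{equation}\label{stable}
\sum_{\gamma\ni x,\ \varphi^\gamma\in\Omega_j}e^{H_j(\varphi)-H_j(\varphi^\gamma)}\le\eps_j .
\end{equation}
An island of level $j$ is \emph{removable} if each of its sites $x$ is $j$-stable in some PC that agrees with the erased configuration on $B(x,100R_j)$. Let $T_j$ erase all removable islands of level $j$. Let $\Omega_{j+1}$ consist of the configurations in $\Omega_j$ that have none.

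Whether $x$ lies in a removable island of level $j$ is decided within $B(x,R_{j+1}/5)$. Erasing or inserting an island of level $j$ does not change the status of any island of level at most $j$ disjoint from it. Hence $T_j$ maps $\Omega_j$ into $\Omega_{j+1}$. The preimages of $\sigma\in\Omega_{j+1}$ are the configurations $\sigma^\Gamma$, where $\Gamma$ is a set of removable insertions with $\sigma^\gamma\in\Omega_j$, at mutual distances greater than $R_{j+1}/10$.

For a finite set $\Theta\subset\Z^3$ and $0<t\le1$, give each such $\Gamma$ with islands in $\Theta$ a probability proportional to $t^{\sharp\Gamma}e^{H_j(\sigma)-H_j(\sigma^\Gamma)}$. Define
\[
G_j(x,\sigma)=-\lim_{\Theta\uparrow\Z^3}\int_0^1\mathbb E_{t,\sigma,\Theta}\Big[\sum_{\gamma\in\Gamma,\ \gamma\ni x}\frac1{\sharp\gamma}\Big]\frac{dt}t .
\]
A finite $\sigma$ admits finitely many insertions, and $\sum_xG_j(x,\sigma)$ is minus the logarithm of the partition function at $t=1$. Therefore
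\begin{equation}\label{RG}
\sum_{\sigma':\,T_j\sigma'=\sigma}e^{-H_j(\sigma')}=e^{-H_{j+1}(\sigma)}\qquad\text{for finite }\sigma\in\Omega_{j+1}.
\end{equation}

\begin{lemma}
The limit defining $G_j$ exists and satisfies \eqref{G}.
\end{lemma}

\begin{proof}
Suppose two configurations from $\Omega_j$ agree on $B(y,d)$, with $d\ge10R_j$, and the same insertion $\gamma\ni y$ is made in both. Then
\begin{equation}\label{second}
\text{the two increments of }H_j\text{ differ by at most }e^{-d/(5R_j)}.
\end{equation}
Indeed, by \eqref{G}, the contribution of $G_i(x,\cdot)$, $i<j$, is at most $2\sqrt{\eps_i}\,e^{-r/R_{i+1}}$, where
\[
r=\max(d-|x-y|,\ |x-y|-2R_j)\ge d/5+|x-y|/4.
\]
Summation over $x$ and $i$ gives \eqref{second}.

Let $\xi_y$ be the insertion in $\Gamma$ whose lexicographically first site is $y$, or $\varnothing$ if there is none. Condition on all the other insertions. By \eqref{stable} and \eqref{second}, the probability that $\xi_y\ne\varnothing$ is at most $Ct\eps_j$. This gives the first bound in \eqref{G}.

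If two surrounding configurations agree on $B(y,d)$ with $d\ge R_{j+1}$, they permit the same insertions at $y$. By \eqref{second}, the conditional laws of $\xi_y$ are then within $Ct\eps_je^{-2d/R_{j+1}}$ in total variation. For smaller $d$ this bound is trivial.

We now use Dobrushin's coupling \cite{Do}. Let $\sigma=\sigma'$ on $B(x,r)$, and let $\Theta,\Theta'$ contain the sites of this ball. Run the two single-site heat-bath chains with the same updated site, coupling each update optimally. Both chains are irreducible, so a stationary law of the joint chain couples the two measures. Put $p_y=\mathbb P(\xi_y\ne\xi_y')$ and $q(y)=(r-|y-x|)_+/R_{j+1}$. Stationarity gives
\[
p_y\le Ct\eps_j\Big(e^{-q(y)}+\sum_zp_ze^{-2|y-z|/R_{j+1}}\Big).
\]
Hence $M=\max_yp_ye^{q(y)}$ satisfies $M\le Ct\eps_j(1+R_{j+1}^3M)$, and so $M\le Ct\eps_j$. Sum over $y\in B(x,R_j)$ and integrate in $t$. This proves both the existence of the limit and the second bound in \eqref{G}.
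\end{proof}

\subsection{The energy of the remaining defects}

By \eqref{G}, all $F_j$ are bounded by $\vartheta$ and change by at most $\vartheta(1+r)^{-6}$ between configurations that agree on $B(x,r)$. Here $\vartheta\to0$ as $u\to\infty$.

Fix a level $k$, and let $f$ be the infimum of the means of $F_k$ over periodic PCs. In a PC, share each value $F_k(x,\varphi)-f$ equally among the particles nearest to $x$. Apply Lemma~\ref{flux} to the totals received by the particles. This yields
\[
F_k(x,\varphi)=f+\alpha(x,\varphi)+\sum_yI(x,y,\varphi),\qquad\varphi\in\cS.
\]
Here $\alpha\ge0$, and $I$ is antisymmetric and vanishes for $|x-y|>2\varrho$. Both functions are invariant and bounded by $C\vartheta$. They change by at most $C\vartheta(1+r)^{-5}$ between PCs that agree on $B(x,r)$.

For an arbitrary AC $\sigma$, let $\varphi^x$ be a PC that agrees with $\sigma$ on the largest possible ball about $x$. Put
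\[
\alpha(x,\sigma)=\alpha(x,\varphi^x),\qquad I(x,y,\sigma)=\tfrac12\big[I(x,y,\varphi^x)+I(x,y,\varphi^y)\big].
\]
By Lemma~\ref{geom}(b), the radius of that ball is at least $\dist(x,\Delta(\sigma))/K-C$. So for $j\le k$ and $\sigma\in\Omega_j$,
\begin{equation}\label{dec}
\Big|F_j(x,\sigma)-f-\alpha(x,\sigma)-\sum_yI(x,y,\sigma)\Big|\le\sum_{j\le i<k}\sqrt{\eps_i}+\frac{C\vartheta}{(1+\dist(x,\Delta(\sigma)))^5}.
\end{equation}
Define the \emph{mass} of a set $U$ of sites by
\[
\mu_\sigma(U)=\tau\,\sharp(\Delta(\sigma)\cap U)+\sum_{x\in U}\alpha(x,\sigma).
\]

\begin{lemma}\label{growth}
If $j\le k$, $\sigma\in\Omega_j$ and $x\in\Delta(\sigma)$, then $\mu_\sigma(B(x,R_j/4))\ge E_j$.
\end{lemma}

\begin{proof}
The case $j=0$ is clear. Assume the lemma for the levels up to $j$.

\emph{Counting.} Use nested grids of cubes with sides $R_i$. Let $\sigma\in\Omega_j$, and let $\Delta'\subset\Delta(\sigma)$ be a set whose $R_j/4$-neighborhood has mass at most $n$. Split the cubes of one grid into eight parity classes. Defects in different cubes of one class have disjoint $R_i/4$-balls. So $\Delta'$ meets at most $8n/E_i$ cubes of side $R_i$, for every $i\le j$. Suppose the cubes of side $R_j$ that it meets are given. Choosing sub-cubes level by level, we see that the number of possibilities for $\Delta'$, together with the values of $\sigma$ on it, is at most
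\begin{equation}\label{count}
3^{8R_0^3n/\tau}\prod_{i=1}^j2^{8(1000K)^3n/E_i}\le e^{Cn/\tau}.
\end{equation}
By Lemma~\ref{geom}(a), two configurations that agree off a finite set, have the same defects, and agree on them, are equal.

\emph{A criterion for stability.} Let $\varphi\in\cS$ and $B=B(z,4R_j)$. We claim that $z$ is $j$-stable in $\varphi$ if $\mu_\varphi(B)\le E_j/2$.

Take an insertion $\gamma\ni z$ with $\varphi^\gamma\in\Omega_j$. Outside $B$, the changes of $F_j$ add up to at most $C\vartheta$. Inside $B$, use \eqref{dec} for both configurations. The terms $I(x,y)$ with $x,y\in B$ cancel. The $O(R_j^2)$ terms crossing the boundary change by at most $C\vartheta R_j^{-5}$ each. The errors in \eqref{dec} add up to at most $\sharp\gamma+C\sqrt{\eps_j}R_j^3$. Since $(\ln u)W\ge\tau+1$ on $\gamma$, we obtain
\[
H_j(\varphi^\gamma)-H_j(\varphi)\ge\mu_{\varphi^\gamma}(B)-E_j/2-1.
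\]
By the inductive assumption, $\mu_{\varphi^\gamma}(B)\ge E_j$. By \eqref{count}, at most $Ce^{Cn/\tau}$ insertions have $\mu_{\varphi^\gamma}(B)\le n$. So the sum in \eqref{stable} is at most
\[
Ce^{E_j/2}\sum_{n\ge E_j}e^{-n+Cn/\tau}\le e^{-E_j/4}=\eps_j,
\]
which proves the claim.

\emph{The inductive step.} Let $j<k$, $\sigma\in\Omega_{j+1}$ and $x\in\Delta(\sigma)$. Suppose there is a defect $y$ with $R_j/2<|y-x|\le R_{j+1}/5$. Then $B(x,R_{j+1}/4)$ contains the disjoint balls $B(x,R_j/4)$ and $B(y,R_j/4)$, and we are done.

Otherwise $\Delta(\sigma)\cap B(x,R_j/2)$ is an island of level $j$, and it is not removable. So it contains a site $z$ that is not $j$-stable in a PC $\varphi$ agreeing with $\sigma$ on $B(z,100R_j)\setminus B(z,2R_j)$. By the criterion, $\mu_\varphi(B(z,4R_j))>E_j/2$.

Now use the periodicity of $\varphi$ along its layers. Shifting this ball by multiples of a layer generator, we get five disjoint balls in $B(z,60R_j)\setminus B(z,5R_j)$ with the same $\mu_\varphi$-mass. On them, $\alpha(\cdot,\sigma)$ and $\alpha(\cdot,\varphi)$ differ by at most $C\vartheta R_j^{-5}$. Hence
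\[
\mu_\sigma(B(x,R_{j+1}/4))\ge\tfrac52E_j-1\ge E_{j+1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{gibbs}}

Write $\sigma_k=T_{k-1}\cdots T_0\sigma$. Both the value of $\sigma_k$ at $x$ and the event $x\in\Delta(\sigma_k)$ depend only on $\sigma\cap B(x,R_k)$.

Let $\mathbb P_N$ be the HC measure on ACs contained in a lattice cube $Q$ of side $N$. An island is surrounded by particles, so erasures and insertions keep a configuration inside $Q$. By \eqref{RG}, $\sigma_k$ has a law proportional to $e^{-H_k}$ on the configurations from $\Omega_k$ contained in $Q$. In the next estimates $u$ and $k$ are fixed and $N\to\infty$.

Sum \eqref{dec} with $j=k$ over $Q$. For every such configuration $\sigma$ this gives
\[
H_k(\sigma)\ge(f-w\ln u)N^3+\mu_\sigma(Q)-O(N^2).
\]
For a periodic PC $\varphi$, the configuration $\varphi\cap Q$ has no islands, because all its defects are close to the unbounded connected set of defects around $Q$. So it belongs to $\Omega_k$. Choosing $\varphi$ with the mean of $F_k$ arbitrarily close to $f$, we find that the partition function is at least $\exp[-(f-w\ln u)N^3-o(N^3)]$. Therefore
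\[
\mathbb P_N(\sigma_k=\sigma)\le e^{-\mu_\sigma(Q)+o(N^3)}.
\]

Group the configurations by $n=\lceil\mu_\sigma(Q)\rceil$ and by the set $\mathcal Q$ of grid cubes of side $R_k$ that meet $\Delta(\sigma)\cap Q$. The sites near the boundary of $Q$ contribute only $O(N^2)$ to the counts. By Lemma~\ref{growth} and \eqref{count}, we have $n\ge E_k\,\sharp\mathcal Q/8-O(N^2)$, and each group has at most $e^{Cn/\tau+O(N^2)}$ elements. As $1/2-C/\tau\ge1/3$,
\[
\mathbb E_N\,e^{\mu_{\sigma_k}(Q)/2}\le e^{o(N^3)}\sum_{\mathcal Q}e^{-E_k\sharp\mathcal Q/24}\le\exp\big(e^{-E_k/24}N^3+o(N^3)\big).
\]
Each defect has mass at least $\tau>4$. Hence the $\mathbb P_N$-probability that $\sigma_k$ has more than $e^{-E_k/24}N^3$ defects in $Q$ is exponentially small in $N^3$.

Under any Gibbs measure, the law of $\sigma\cap Q$ is at most $e^{O(N^2)}\mathbb P_N$. Passing from $\sigma$ to $\sigma\cap Q$ changes the number of defects of $\sigma_k$ in $Q$ by $O(N^2)$. It follows that, for every periodic Gibbs measure and every $k$,
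\begin{equation}\label{dens}
\text{the expected density of }\Delta(\sigma_k)\text{ is at most }e^{-2^k\tau/24}.
\end{equation}

By the Borel--Cantelli lemma, almost surely for every $x$ the ball $B(x,R_{k+3})$ contains no defect of $\sigma_k$ once $k$ is large. The map $T_k$ changes only sites within $2R_k$ of defects. So $\sigma_k$ converges to a configuration $\sigma^\infty$ without defects, that is, to a PC. Moreover, $\sigma_k=\sigma^\infty$ on $B(x,R_{k+2})$ for large $k$. By \eqref{dens}, the expected density of sites where $\sigma\ne\sigma^\infty$ is at most
\[
\sum_kCR_k^3e^{-2^k\tau/24}\le u^{-c}.
\]

By Lemma~\ref{geom}(a), $\sigma^\infty$ is the unique PC which, for every $x$ and all large $k$, agrees with $\sigma_k$ on $B(x,R_{k+2})\setminus B(x,R_{k+1})$. Take this as the definition of the map, on the set where such a PC exists. It is shift-covariant. It is tail-measurable, since $\sigma_k$ on this shell depends only on $\sigma$ outside $B(x,R_{k+1}-R_k)$.

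Finally, a shift-invariant Gibbs measure exists. Almost all of its extreme components are Gibbs measures with trivial tail \cite[Chapter 7]{Ge}, under which $\sigma^\infty$ is defined and almost surely equal to one PC $\varphi$. The shifts of $\varphi$ cover $\Z^3$ and each has density $w$, so at least $1/w>1$ of them are distinct. The corresponding shifts of the component are mutually singular extreme Gibbs measures. In particular, a shift-invariant Gibbs measure cannot be extreme. \qed

\end{document}
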